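\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Hs}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Es}{\mathcal E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bb}{\mathfrak b}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Acoustic-gravitational uniqueness without convexity]{Recovery of the parameters of an acoustic-gravitational system from local exterior data without convexity}
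\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of the density $\rho$ and the bulk modulus $\kappa$ of a self-gravitating fluid inside a bounded domain from waves that are generated and observed outside it. Bhattacharyya, de Hoop and Katsnelson proved uniqueness for piecewise smooth parameters, assuming a convex foliation and a known exterior gravitational potential. We remove both assumptions and use sources and receivers in one arbitrarily small ball. We also show that an arbitrarily short observation time determines $\rho$ everywhere, and determines a bounded measurable $\kappa$ wherever the trace-free Hessian of the gravitational potential is nonzero. This Hessian is nonzero almost everywhere, except in an explicit class of convectively unstable models with radial density. In that class short times can fail to suffice.
\end{abstract}

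\maketitle

\section{Introduction}

A sound wave needs time to cross a planet, but the change it causes in the Newtonian gravitational field is felt everywhere at once. For the inverse problem this looks like an obstacle, since it destroys finite speed of propagation. We use it as the probe. Moving a little mass outside the body exerts a tidal force on the whole interior, and the response of the interior is visible outside immediately. No rays are involved, so their geometry plays no role.

The displacement $u(t,x)$ of a fluid with density $\rho$, bulk modulus $\kappa$ and gravitational potential $\Phi$ satisfies
\begin{equation}\label{eq}
\rho\,\p_t^2u-\nabla(\kappa\dv u)+\nabla(\rho u\cdot\nabla\Phi)-\dv(\rho u)\nabla\Phi+\rho\nabla S(\rho u)=0
\end{equation}
in $\R_+\times\R^3$, away from the interfaces. With $k=4\pi G$ and hydrostatic pressure $p^0$,
\begin{equation}\label{background}
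\Delta S(\rho u)=-k\dv(\rho u),\qquad \Delta\Phi=k\rho,\qquad \nabla p^0=-\rho\nabla\Phi .
\end{equation}
This is the model of \cite{BHK}. Our goal is to recover $\rho$, $\kappa$ and $\nabla\Phi$ in a bounded domain $\Omega$.

\subsection*{History of the problem}
For isotropic elasticity without gravity, Rachele \cite{Rachele} recovered a smooth density from lower order wave amplitudes. Under convex foliation conditions, piecewise smooth wave speeds were recovered in \cite{SUV} and a piecewise smooth density in \cite{BHKU}. The closest work to ours is that of Bhattacharyya, de Hoop and Katsnelson \cite{BHK}, who carried this microlocal method over to \eqref{eq}. They determine piecewise smooth $\rho$ and $\kappa$ from sources surrounding $\Omega$ and observations in the whole exterior. They assume that $\Phi$ is known outside $\Omega$, and that $\Omega$ has a foliation, convex for the travel time metric, whose leaves contain the interfaces. We know of no later uniqueness theorem for this system.

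Geometric conditions have recently been removed for some local equations. Following the announced solution of the static problem \cite{OAIel}, Diao, Dong, Durdiev and Zhou \cite{DDDZ} determine $C^{16}$ Lam\'e parameters and a $C^{15}$ density from full boundary data, observed for more than twice the shear wave filling time. Uniqueness in the smooth anisotropic Calder\'on problem is announced in \cite{OAIan}. These results allow neither interfaces nor gravity, and we do not use them. For a radial scalar model in helioseismology, see \cite{AHN}.

Gravity signals that arrive ahead of seismic waves have been observed \cite{Vallee}, and the fractional Calder\'on problem \cite{GSU} shows that nonlocality can help in an inverse problem. Our short-time argument uses Calder\'on's harmonic exponentials \cite{Calderon} and an $L^2$ estimate in the spirit of Cordes \cite{Cordes}. Our long-time argument uses complex geometrical optics \cite{SU}, with convexified weights as in \cite{DKSU,KU}. From \cite{GU} we take the use of solutions concentrated near planes together with a support theorem, and from \cite{ER} the removal of an exponential amplitude. Reflection in a sphere was used in the Calder\'on problem by Isakov \cite{Isakov}.

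\subsection*{Notation and statement of the main theorem}
Let $\Omega\subset\R^3$ be a bounded domain with smooth connected boundary, and put $\Omega^*=\R^3\setminus\overline\Omega$. A \emph{system of interfaces} is a finite union of disjoint, smooth, closed, connected surfaces in $\overline\Omega$. On each surface, $\nu$ is the outward normal, $u_\nu=u\cdot\nu$, and $[f]=f_+-f_-$ is the outer limit minus the inner limit. Away from the interfaces set
\[
g=\nabla\Phi,\qquad m=\rho/\kappa,\qquad n=\nabla\log\rho+mg,\qquad N^2=-g\cdot n .
\]
Thus $m^{-1/2}$ is the wave speed and $N^2$ is the squared buoyancy frequency.

\begin{Assumption}
We call $(\rho,\kappa,\Phi)$ \emph{admissible} if the following hold.
\begin{enumerate}
\item $\rho$ and $\kappa$ are positive, $\rho^{\pm1},\kappa^{\pm1}\in L^\infty_{\rm loc}(\R^3)$, and $\kappa$ is smooth in $\Omega^*$. The density is smooth up to a system of interfaces $\Sigma$ from either side.
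\item $\Phi\in C^1(\R^3)$ satisfies \eqref{background} for some $p^0$, and $\nabla\Phi$ is normal to $\Sigma$.
\item $\rho$ is bounded, $N^2$ is bounded below, and $[\rho]\le0$ on $\Sigma$.
\end{enumerate}
The model is \emph{piecewise smooth} if, in addition, $\kappa$ is smooth up to some system of interfaces containing $\Sigma$.
\end{Assumption}

Conditions (1) and (2) are part of the model in \cite[Sections 1 and 2.1]{BHK}. Since $g$ is normal to $\Sigma$, the transmission conditions of that paper read
\begin{equation}\label{trans}
[u_\nu]=[\kappa\dv u]=0 .
\end{equation}
Condition (3) is not written in \cite{BHK}, where well-posedness is quoted from elsewhere. We impose it to make the forward problem well posed. Its first two parts only concern infinity. The last excludes a heavier fluid resting on a lighter one, which is the Rayleigh--Taylor ill-posed configuration (compare \cite{GT}).

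Fix an open ball $W\Subset\Omega^*$ and $0<T\le\infty$. For $h\in C_c^\infty(W)^3$ let $u_h$ solve \eqref{eq}, \eqref{trans} with $(u,\p_tu)|_{t=0}=(0,h)$. The data are
\[
\mathbf F_{W,T}:h\mapsto u_h|_{(0,T)\times W}.
\]
The outside measurement operator of \cite{BHK}, which records the exterior wave for $t\in\R_+$, determines $\mathbf F_{W,\infty}$ for any $W$ in its source region. A tilde marks the quantities of a second model, whose interfaces may be different.

\begin{theorem}\label{main}
Let $(\rho,\kappa,\Phi)$ and $(\tilde\rho,\tilde\kappa,\tilde\Phi)$ be admissible and piecewise smooth, with $(\rho,\kappa)=(\tilde\rho,\tilde\kappa)$ in $\Omega^*$. If $\mathbf F_{W,\infty}=\tilde{\mathbf F}_{W,\infty}$, then $\rho=\tilde\rho$, $\kappa=\tilde\kappa$ and $\nabla\Phi=\nabla\tilde\Phi$ in $\R^3$.
\end{theorem}

For most models neither long times nor any smoothness of $\kappa$ in $\Omega$ is needed. Define the \emph{tidal tensor} and its zero set by
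\[
E=\nabla^2\Phi-\tfrac13(\Delta\Phi)I,\qquad Z=\{x\in\Omega\setminus\Sigma:E(x)=0\}.
\]

\begin{theorem}\label{short}
Let two admissible models satisfy $(\rho,\kappa)=(\tilde\rho,\tilde\kappa)$ in $\Omega^*$, and suppose that $\mathbf F_{W,T}=\tilde{\mathbf F}_{W,T}$ for some $T>0$. Then:
\begin{enumerate}
\item[(a)] $\rho=\tilde\rho$ and $\nabla\Phi=\nabla\tilde\Phi$ in $\R^3$;
\item[(b)] $\kappa=\tilde\kappa$ almost everywhere outside $Z$;
\item[(c)] $\kappa=\tilde\kappa$ almost everywhere if $N^2\ge0$ in $\Omega$, and also if $\Phi$ is not radial about any point.
\end{enumerate}
\end{theorem}

The condition $N^2\ge0$ is the usual criterion for convective stability. The set $Z$ cannot be dropped from (b), as Proposition \ref{sharp} shows.

There are two main new ingredients. The first is that a tidal force $\nabla\psi$ initially compresses the fluid in proportion to $E:\nabla^2\psi$, with no contribution from the interfaces, and that products of these compressions are complete on $\{E\ne0\}$. The second, needed on $Z$, is a Carleman estimate across spherical interfaces with an asymptotically linear weight. The standard estimates across an interface, such as \cite{LRR}, use weights whose normal derivative jumps there, and these are not suited to our construction.

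Section \ref{s:prelim} sets up the forward problem and describes $Z$. Theorem \ref{short} is proved in Section \ref{s:short} and Theorem \ref{main} in Section \ref{s:main}. Section \ref{s:disc} discusses sharpness. The appendices contain the construction of the complex geometrical optics solutions and the proof of the completeness lemma.

\section{Preliminaries and notation}\label{s:prelim}

All dot products and pairings are bilinear, also on complex-valued functions.

\subsection{Transmission conditions and the forward problem}
The potential $\Phi$ is constant on each interface, so it is smooth up to $\Sigma$ from either side by regularity for the Dirichlet problem. In particular $E$ is locally bounded. As $\Delta\Phi>0$, Hopf's lemma gives $\p_\nu\Phi>0$ on $\Sigma$. The hydrostatic equation gives
\begin{equation}\label{hydro}
\nabla\rho\times g=0\quad\text{off }\Sigma .
\end{equation}
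Hence $\rho_\pm$ are constant on each interface, and the matrix $J=g\otimes n$ is symmetric with eigenvalues $0,0,-N^2$. Let $\Gamma\subset\Sigma$ consist of the interfaces where $\rho$ jumps. On $\Gamma$ put $\sigma=-[\rho]\p_\nu\Phi>0$.

Let $\Hs=L^2(\R^3,\rho\,dx)^3$, with pairing $\langle u,v\rangle=\int\rho\,u\cdot v$ and norm $\|\cdot\|$. The operator $-k^{-1}\nabla S$ is the orthogonal projection of $L^2(\R^3)^3$ onto gradients. Therefore $\G u=\nabla S(\rho u)$ is bounded and self-adjoint on $\Hs$. Write $\dd u=\dv u-mg\cdot u$. The classical energy form (compare \cite{LBO}) is
\[
a(u,v)=a_0(u,v)+\langle\G u,v\rangle,\qquad
a_0(u,v)=\int(\kappa\,\dd u\,\dd v-\rho Ju\cdot v)+\int_\Gamma\sigma u_\nu v_\nu .
\]
Its domain $\V$ consists of the $u\in\Hs$ with $\sqrt\kappa\,\dd u\in L^2(\R^3)$, $\rho Ju\cdot\bar u\in L^1(\R^3)$ and $u_\nu\in L^2(\Gamma)$. Here $\dv u$ is taken in distributions on $\R^3$, so $[u_\nu]=0$. The volume integrand of $a_0$ equals
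\begin{equation}\label{expanded}
\kappa\dv u\dv v-\rho(g\cdot u)\dv v-(\rho\dv u+u\cdot\nabla\rho)(g\cdot v).
\end{equation}
By (3), each of the three terms of $a_0$ is closed and bounded below on its natural domain in $\{u\in\Hs:\sqrt\kappa\,\dd u\in L^2\}$. So $a_0$ and $a$ are closed and define semibounded self-adjoint operators $A_0$ and $A=A_0+\G$.

If $p$ is locally $H^1$ up to $\Gamma$ on each side and $v\in\V$ has compact support, then
\begin{equation}\label{parts}
-\int p\,\dd v=\int(\nabla p+mgp)\cdot v+\int_\Gamma[p]v_\nu ,
\end{equation}
where $\nabla p$ is taken off $\Gamma$. Apply this to the pressure $p=-\kappa\,\dd u$, for which $[p]+\sigma u_\nu=-[\kappa\dv u]$. It shows that $\p_t^2u+Au=0$ is the weak form of \eqref{eq}, \eqref{trans}. Thus $u_h(t)=A^{-1/2}\sin(tA^{1/2})h$, which grows at most exponentially in $\V$.

For large $z>0$ let $R_z=(A+z)^{-1}$ and $R_z^0=(A_0+z)^{-1}$. Then $R_zh=\int_0^\infty e^{-t\sqrt z}u_h(t)\,dt$. So $\mathbf F_{W,T}=\tilde{\mathbf F}_{W,T}$ implies
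\begin{equation}\label{laplace}
\|(R_z-\tilde R_z)h\|_{L^2(W)}=O(z^{-\infty})\quad\text{as }z\to\infty,\qquad h\in C_c^\infty(W)^3 .
\end{equation}
If $T=\infty$, the left side is zero for all large $z$.

By \eqref{parts}, the local form of $(A+z)u=0$ is the system
\begin{equation}\label{system}
\begin{gathered}
\rho(z-J)u+\nabla p+mgp+\rho\nabla\psi=0\ \text{ off }\Gamma,\qquad [p]+\sigma u_\nu=0\ \text{ on }\Gamma,\\
\kappa\,\dd u+p=0,\qquad \dv(\nabla\psi+k\rho u)=0 ,
\end{gathered}
\end{equation}
where the last two equations hold across $\Gamma$. A \emph{solution in an open ball $B$} is a triple $(u,p,\psi)\in L^2(B)^3\times H^1(B\setminus\Gamma)\times H^1(B)$ satisfying \eqref{system} in $B$.

\subsection{The zero set of the tidal tensor}
We use two standard facts \cite[Section 17.2 and Chapter 28]{Hormander}. First, a function with $|\Delta w|\le C|w|$ that vanishes to infinite order at a point vanishes near it. Second, let $L_1,L_2$ be second order elliptic operators with smooth real coefficients. If $w=(w_1,w_2)\in H^2_{\rm loc}$ satisfies
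\begin{equation}\label{ucp}
|L_1w_1|+|L_2w_2|\le C(|w|+|\nabla w|)
\end{equation}
in a connected open set and vanishes on a nonempty open subset, then $w=0$. This follows by adding the two scalar Carleman estimates with a common weight.

\begin{Proposition}\label{radial}
We have $N^2<0$ almost everywhere on $Z$. If $Z$ has positive measure, then $\Phi$ and $\rho$ are radial about some point.
\end{Proposition}

\begin{proof}
Since $\dv g>0$, we have $g\neq0$ almost everywhere. At a density point of $Z$ the smooth field $E$ is flat, that is, it vanishes to infinite order. So is $\nabla\rho$, because $\dv E=\frac{2k}3\nabla\rho$. Thus $N^2=-m|g|^2<0$ almost everywhere on $Z$.

Take such a point $x_0$ with $g(x_0)\ne0$. After a translation, $\Phi-\frac\gamma2|x|^2-C$ is flat at $x_0\neq0$, for $\gamma=k\rho(x_0)/3$ and some constant $C$. Let $X$ be the set of points of the sphere $\{|x|=|x_0|\}$ that lie off $\Sigma$ and at which this function is flat.

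Near a point of $X$, \eqref{hydro} gives $\rho=f(\Phi)$ with $f$ smooth, and $f'$ is flat at $\Phi(x_0)$. Let $\Phi_*$ be the radial solution of $\Delta\Phi_*=kf(\Phi_*)$ with the Cauchy data of $\frac\gamma2|x|^2+C$ on the sphere. Then $\Phi-\Phi_*$ is flat at the point and $|\Delta(\Phi-\Phi_*)|\le C'|\Phi-\Phi_*|$. Hence $\Phi=\Phi_*$ nearby, and $X$ is open in the sphere. At a limit point of $X$ we have $g\ne0$, so the level set of $\Phi$ is locally a single surface. That surface contains points of $X$, so it is not an interface. Thus $X$ is also closed, and $\Phi$ is radial near the whole sphere.

Consider the maximal open interval of radii containing $|x_0|$ on which $\Phi$ is radial, and suppose it has an endpoint $r\in(0,\infty)$. On $\{|x|=r\}$ both $\Phi$ and $\p_r\Phi$ are constant, and $\p_r\Phi>0$ by the divergence theorem. This sphere is therefore either an interface or disjoint from $\Sigma$. In a one-sided collar beyond it, the level surfaces of $\Phi$ are connected graphs over the sphere. So $\rho=f(\Phi)$ there, with $f$ smooth up to the endpoint. Extend $f$ smoothly and let $\Phi_*$ be the radial solution with the Cauchy data of $\Phi$. Extending $\Phi-\Phi_*$ by zero from the collar and using \eqref{ucp}, we get $\Phi=\Phi_*$ in the collar. This contradicts maximality.
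\end{proof}

\begin{Remark}
For a radial model, $E=k(\rho-\bar\rho)(|x|^{-2}x\otimes x-\frac13I)$, where $\bar\rho(r)$ is the mean density of the ball of radius $r$. So $Z$ lies on the spheres where the density equals the mean density below. A homogeneous core is an example. So is a homogeneous shell around a layered core of the same mean density, and therefore $Z$ can enclose interfaces.
\end{Remark}

\section{Short-time determination}\label{s:short}

In this section we prove Theorem \ref{short}. For $h\in C_c^\infty(W)^3$ put $\psi_h=S(\rho h)=G|x|^{-1}*\dv(\rho h)$, which is harmonic near $\overline\Omega$. We use Runge approximation in the following form.

\begin{Lemma}\label{runge}
A distribution $\mu$ supported in $\overline\Omega$ that annihilates every $\psi_h$ annihilates every harmonic function on $\R^3$.
\end{Lemma}

\begin{proof}
The gradient of $|x|^{-1}*\mu$ vanishes in $W$. By analyticity and decay, $|x|^{-1}*\mu=0$ in the connected set $\Omega^*$. So $\mu$ is the Laplacian of a compactly supported distribution.
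\end{proof}

\subsection{Recovery of the density}

\begin{proof}[Proof of Theorem \ref{short}(a)]
Fields $h_1,h_2\in C_c^\infty(W)^3$ belong to the domain of $A$, so the spectral theorem gives
\[
\langle R_zh_1,h_2\rangle=z^{-1}\langle h_1,h_2\rangle-z^{-2}\langle Ah_1,h_2\rangle+z^{-3}\langle Ah_1,Ah_2\rangle+o(z^{-3}).
\]
By \eqref{laplace}, the coefficients are the same for both models. The field $\G h=\nabla\psi_h$ is also the same, and $A_0h$ is supported in $W$. The second coefficient therefore gives $A_0h=\tilde A_0h$. In $W$ the operator $A_0-\tilde A_0$ has principal symbol $i(\xi\otimes(g-\tilde g)-(g-\tilde g)\otimes\xi)$, so $g=\tilde g$ in $W$.

Now $Ah=\tilde Ah$ on $\R^3$, and this field equals $\nabla\psi_h$ in $\Omega$. The third coefficient gives
\[
\int_\Omega(\rho-\tilde\rho)\,\nabla\psi_{h_1}\cdot\nabla\psi_{h_2}=0 .
\]
By Lemma \ref{runge}, applied to each factor in turn, we may insert Calder\'on's harmonic functions
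\begin{equation}\label{exp}
\psi_\pm(x)=\exp\big(-\tfrac i2|\xi|(e\pm i\vartheta)\cdot x\big),\qquad e=\xi/|\xi|,\quad \vartheta\perp e,\quad|\vartheta|=1 .
\end{equation}
As $\nabla\psi_+\cdot\nabla\psi_-=-\frac12|\xi|^2e^{-ix\cdot\xi}$, we obtain $\rho=\tilde\rho$. Then $\Phi-\tilde\Phi$ is harmonic on $\R^3$ and constant in $W$, hence constant.
\end{proof}

\subsection{Recovery of the bulk modulus}
A harmonic gradient is divergence free, so a tidal force does not compress the fluid to leading order. The next lemma finds the first nonzero term.

\begin{Lemma}\label{tidal}
If $f\in\Hs$ vanishes in a neighborhood $U$ of $\overline\Omega$, then
\[
z^3\dv R_zf\to 2E:\nabla^2S(\rho f)\quad\text{in }L^2(\Omega)\text{ as }z\to\infty .
\]
\end{Lemma}

\begin{proof}
Choose open sets $\overline\Omega\subset U_2\Subset U_1\Subset U$ and $\chi\in C_c^\infty(U_1)$ with $\chi=1$ on $U_2$.

\emph{Step 1.} Let $v=\nabla\psi$ with $\psi$ harmonic in $U_1$. The pressure $p=-\kappa\,\dd(\chi v)$ is smooth in $\Omega^*$ and equals $\rho g\cdot v$ in $U_2$. Thus $[p]=-\sigma v_\nu$, and $\chi v$ is in the domain of $A$ by \eqref{parts}. Put $y=A(\chi v)$. By \eqref{hydro}, $(v\cdot g)\nabla\rho=(v\cdot\nabla\rho)g$ off $\Sigma$, so
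\[
y=\nabla\big(g\cdot v+S(\rho\chi v)\big)\quad\text{in }U_2 .
\]
In the sense of distributions on $U_2$,
\[
\Delta(g\cdot v)=k\,v\cdot\nabla\rho+2\nabla^2\Phi:\nabla^2\psi,\qquad \Delta S(\rho\chi v)=-k\,v\cdot\nabla\rho .
\]
The terms with $\nabla\rho$ cancel, including their singular parts on $\Gamma$. Hence
\begin{equation}\label{cancel}
\dv y=2E:\nabla^2\psi\quad\text{in }U_2 .
\end{equation}
Since $y$ is a gradient there, $y\in H^1_{\rm loc}(U_2)$. It is smooth in $\Omega^*$, so $\chi y\in\V$. Interior estimates give $\|y\|+\|\chi y\|_\V\le C\|v\|_{L^2(U_1)}$.

\emph{Step 2.} Let $u=R_z^0f$. Testing with $\eta^2\bar u$, for real $\eta\in C_c^\infty(U)$, gives
\[
\int\kappa\eta^2|\dd u|^2+z\|\eta u\|^2\le C\int\kappa|\nabla\eta|^2|u|^2
\]
for large $z$. By iteration, $u$ and $\dv u$ are $O(z^{-\infty})\|f\|$ in $L^2(U_1)$. Put $v_z=z\,\G(1_{\R^3\setminus U_1}u)$. This is a harmonic gradient in $U_1$. Moreover $\|v_z\|_{L^2}\le C\|f\|$, and $v_z\to\G f$ in $L^2(\R^3)$.

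\emph{Step 3.} Let $y_z=A(\chi v_z)$. We have $R_z=R_z^0-R_z\G R_z^0$ and $R_z(\chi v_z)=z^{-1}(\chi v_z-R_zy_z)$. Therefore, in $L^2(\Omega)$,
\begin{equation}\label{boot}
\dv R_zf=z^{-3}\dv\big(zR_z(\chi y_z)\big)-z^{-1}\dv R_zf_z+O(z^{-\infty})\|f\| ,
\end{equation}
where $f_z=(1-\chi)(v_z-z^{-1}y_z)$ vanishes in $U_2$ and $\|f_z\|\le C\|f\|$. The operators $zR_z$ are uniformly bounded on $\V$ and converge strongly there to the identity.

Suppose that $\|\dv R_zf\|_{L^2(\Omega)}\le C_Uz^{-j}\|f\|$ for all $U$ and all $f$ vanishing in $U$. This is true for $j=0$. By \eqref{boot} it then holds with $\min(3,j+1)$ in place of $j$, and so it holds for $j=3$. The second term in \eqref{boot} is thus $O(z^{-4})$. Finally $\chi y_z\to\chi A(\chi\G f)$ in $\V$ by Step 1, and \eqref{cancel} gives the limit.
\end{proof}

We also need the following completeness property, which is proved in Appendix \ref{a:complete}.

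\begin{Lemma}\label{complete}
Let $q\in L^\infty(\Omega)$, and let $E$ be any bounded measurable field of real symmetric trace-free $3\times3$ matrices on $\Omega$. If
\[
\int_\Omega q\,(E:\nabla^2\psi_1)(E:\nabla^2\psi_2)=0
\]
for all harmonic $\psi_1,\psi_2$ on $\R^3$, then $qE=0$ almost everywhere.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{short}(b),(c)]
Put $q=\kappa-\tilde\kappa$. By (a), the two models have the same $\Hs$, $\V$ and $E$. By \eqref{expanded},
\begin{equation}\label{diff}
a(u,v)-\tilde a(u,v)=\int_\Omega q\dv u\dv v .
\end{equation}
Together with \eqref{laplace}, this gives
\[
\int_\Omega q\dv(R_zh_1)\dv(\tilde R_zh_2)=\langle(\tilde R_z-R_z)h_1,h_2\rangle=O(z^{-\infty}).
\]
Multiply by $z^6$ and use Lemma \ref{tidal} to get $\int_\Omega q(E:\nabla^2\psi_{h_1})(E:\nabla^2\psi_{h_2})=0$. Lemmas \ref{runge} and \ref{complete} give (b). Part (c) follows from Proposition \ref{radial}.
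\end{proof}

\section{Long-time determination and proof of the main theorem}\label{s:main}

It remains to treat models in which $\rho$ and $\Phi$ are radial about the origin. The bulk modulus need not be radial. We start with the special solutions that we need.

For $\omega=\pm(1,i,0)$, let $\mathcal C_\omega$ be convolution in $(x_1,x_2)$ with $(4\pi\,\omega\cdot x)^{-1}$. On bounded compactly supported functions it is a right inverse of $2\omega\cdot\nabla$, with bounded values, and $\mathcal C_{-\omega}=-\mathcal C_\omega$.

\begin{Proposition}\label{cgo}
Consider an admissible model with $\rho,\Phi$ radial, and an open ball $B$ centered at the origin. Let $r_*$ be the largest radius of a sphere in $\Gamma\cap B$, or $0$ if there is none. Let $\chi\in C_c^\infty((r_*,\infty))$. For every sufficiently large fixed $s$, and all large $\tau$, there are solutions $(u_\tau,p_\tau,\psi_\tau)$ of \eqref{system} in $B$ with $z=s\tau$ such that
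\[
e^{-\tau\omega\cdot x}\dv u_\tau\to-\frac{\sqrt\rho}{\kappa}\Big(1+\frac{g\cdot\omega}s\Big)\chi(x_3)\,e^{\mathcal C_\omega V}\quad\text{in }L^2(B)\text{ as }\tau\to\infty,
\]
where $V=1_B\big(sm-s^{-1}(g\cdot\omega)(n\cdot\omega)\big)$.
\end{Proposition}

The proof is in Appendix \ref{a:cgo}. The scaling $z=s\tau$ is chosen so that the potential $zm$ and the anisotropy $z^{-1}J$ both enter at the order of the transport equation.

The next lemma lets us pass from waves generated in $W$ to arbitrary solutions in $B$.

\begin{Lemma}\label{green}
Consider a piecewise smooth admissible model with $\rho,\Phi$ radial. Let $B$ be a ball centered at the origin, let $F\in L^2$ be supported in $K=\overline B\cap\overline\Omega$, and let $z$ be large. Suppose that $w\in\V$ vanishes in $W$ and
\begin{equation}\label{weq}
a(w,v)+z\langle w,v\rangle=\int F\dv v\qquad\text{for all }v\in\V .
\end{equation}
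Then $\int F\dv u=0$ for every solution $(u,p,\psi)$ of \eqref{system} in $B$.
\end{Lemma}

\begin{proof}
Put $p_w=-\kappa\,\dd w$ and $\eta=S(\rho w)$. The triple $(w,p_w,\eta)$ solves \eqref{system} locally in the connected set $\R^3\setminus K$. In $W$ we have $p_w=0$ and $\nabla\eta=0$, and we normalize $\eta=0$ there. With $Q=p_w/\rho+\eta$, the system off the interfaces reads
\[
\begin{gathered}
(z-J)w=-\nabla Q-(Q-\eta)n,\qquad \dv w=m(g\cdot w-Q+\eta),\\
\Delta\eta=-k(\rho\dv w+w\cdot\nabla\rho).
\end{gathered}
\]
Thus $(Q,\eta)$ satisfies \eqref{ucp} with $L_1=\dv(z-J)^{-1}\nabla$ and $L_2=\Delta$. Suppose the triple vanishes on one side of an interface near some point. The transmission conditions show that $w_\nu$, $p_w$, $\eta$ and $\p_\nu\eta$ vanish on the other side. So the triple also solves the displayed system with the coefficients of that other side extended smoothly, and it vanishes near the point. It follows that $w=0$ and $\eta=0$ outside $K$. In particular $w_\nu=0$ on $\p B$ and $\eta\in H^1_0(B)$.

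Equation \eqref{weq} now involves only $v|_B$ and the traces $v_\nu$ on $\Gamma\cap B$. Approximating $u$ near $\p B$ by smooth fields in $H(\dv)$, we may take $v=u$. Testing the first line of \eqref{system} with $w$ then gives
\[
\int F\dv u=a_0(w,u)+z\langle w,u\rangle+\langle\nabla\eta,u\rangle=\langle\nabla\eta,u\rangle-\langle\nabla\psi,w\rangle .
\]
By the equations for $\psi$ and $\eta$, both terms on the right equal $-k^{-1}\int_B\nabla\psi\cdot\nabla\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{short}, $\rho=\tilde\rho$ and $g=\tilde g$, and we may assume that $\rho$ and $\Phi$ are radial about the origin. Let $r_1<\dots<r_L$ be the radii of the spheres in $\Gamma$. Put $r_0=0$ and choose $r_{L+1}$ so that $\overline\Omega\subset\{|x|<r_{L+1}\}$. We strip off the layers one at a time. Suppose that $q=\kappa-\tilde\kappa$ vanishes outside $B=\{|x|<r_{j+1}\}$, which is true for $j=L$. We show that it vanishes for $|x|>r_j$.

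Let $z$ be large, and let $u$ and $\tilde u$ come from solutions of \eqref{system} in $B$ for the two models. For $h\in C_c^\infty(W)^3$, the field $(\tilde R_z-R_z)h$ vanishes in $W$. By \eqref{diff}, it solves \eqref{weq} for the second model with $F=q\dv R_zh$. Lemma \ref{green} gives $\int q\dv(R_zh)\dv\tilde u=0$. Next let $w$ solve \eqref{weq} for the first model with $F=q\dv\tilde u$. Taking $v=R_zh$ gives $\langle w,h\rangle=0$ for all $h$, so $w=0$ in $W$. A second use of Lemma \ref{green} yields
\begin{equation}\label{identity}
\int_Bq\dv u\dv\tilde u=0 .
\end{equation}

Insert the solutions of Proposition \ref{cgo}. For the first model use $\omega=(1,i,0)$ and $\chi\in C_c^\infty((r_j,\infty))$. For the second use $-\omega$ and a cutoff equal to $1$ on the support of $\chi$. We have
\[
\frac{q\rho}{\kappa\tilde\kappa}=\tilde m-m,\qquad P:=V-\tilde V=(m-\tilde m)\Big(s-\frac{(g\cdot\omega)^2}s\Big).
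\]
So the limit of \eqref{identity} as $\tau\to\infty$ gives $\int\chi(x_3)Pe^{\mathcal C_\omega P}=0$.

We remove the exponential as in \cite{ER}. On almost every plane $x_3=\text{const}$, the function $\mathcal C_\omega P$ is bounded, locally $H^1$, and $O(|x|^{-1})$. Also
\[
P(e^{\mathcal C_\omega P}-1)=2\omega\cdot\nabla\big(e^{\mathcal C_\omega P}-1-\mathcal C_\omega P\big).
\]
The bracket on the right is $O(|x|^{-2})$, so this has integral zero over the plane. Therefore $\int\chi(x_3)P=0$. Dividing by $s$ and letting $s\to\infty$ gives $\int\chi(x_3)(m-\tilde m)=0$.

The same holds in any rotated coordinates. So the Radon transform of $m-\tilde m$ vanishes on the planes at distance greater than $r_j$ from the origin. By Helgason's support theorem \cite[Chapter I, Theorem 2.6]{Helgason}, a compactly supported continuous function with this property vanishes for $|x|>r_j$. By mollification the same is true of a bounded one. Thus $q=0$ for $|x|>r_j$, and the induction is complete. \qed

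\section{Discussion}\label{s:disc}

The set $Z$ is a real obstruction to short-time uniqueness. The following example rests on Pekeris' reduction for a homogeneous star \cite{Pekeris}.

\begin{Proposition}\label{sharp}
Suppose that an admissible model has constant $\rho,\kappa$ and $g=\gamma x$ in a ball $B\subset\Omega$ centered at the origin. Let $(\rho,\tilde\kappa,\Phi)$ be admissible, with $\tilde\kappa=\kappa$ outside a smaller concentric ball $B_1$. Then $\mathbf F_{W,T}=\tilde{\mathbf F}_{W,T}$ for some $T>0$ and every $W$.
\end{Proposition}

For instance, take $\kappa=\rho$ smooth and radial, constant in $B$ and equal to $|x|^{-5}$ near infinity, and take $\Phi$ radial.

\begin{proof}
Put $u=R_zh$, $d=\dv u$ and $c^2=\kappa/\rho$. In $B$,
\[
zu+\nabla(-c^2d+\gamma x\cdot u+\psi)-\gamma d\,x=0,\qquad\Delta\psi=-3\gamma d .
\]
The curl gives $z\operatorname{curl}u=\gamma\nabla d\times x$. Take the divergence and use $\Delta(x\cdot u)=2d+x\cdot\nabla d-x\cdot\operatorname{curl}\operatorname{curl}u$ to get
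\[
(z-4\gamma)d-c^2\Delta d+\gamma^2z^{-1}(x\times\nabla)^2d=0 .
\]
This equation is uniformly elliptic for large $z$. Test it with $\eta^2e^{-2\epsilon\sqrt z|x|}\bar d$, where $\epsilon$ is small and $\eta\in C_c^\infty(B)$ equals $1$ near $\overline{B_1}$. This gives $\|d\|_{L^2(B_1)}\le Ce^{-T\sqrt z}\|h\|$ with $T>0$ independent of $h$. A continuous function of exponential growth whose Laplace transform is $O(e^{-T\lambda})$ as $\lambda\to+\infty$ vanishes on $[0,T]$; see \cite[Appendix 2]{Simon}. Hence $\dv u_h=0$ in $(0,T)\times B_1$. By \eqref{diff}, $u_h$ also solves the second problem up to time $T$.
\end{proof}

When $Z$ has positive measure, our proof uses all times, and we do not know the least time that suffices. We have not addressed stability. The short-time signal is weak and relies on the instantaneous propagation of Newtonian gravity, so Theorem \ref{short} should not be read as a practical imaging method.

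\appendix

\section{Proof of Proposition \ref{cgo}: solutions across spherical interfaces}\label{a:cgo}

By a rotation we may take $\omega=(1,i,0)$. In this appendix $\Gamma$ means $\Gamma\cap B$, with spheres $\Gamma_j$ of radii $r_j$. We extend $\rho$ from $B$ continuously by a constant. It is then radial, and Lipschitz off $\Gamma$. Let $B'$ be the concentric ball of twice the radius of $B$. Write $\Es(D)=H^1(D\setminus\Gamma)$, and $\Es_0(D)$ for the functions in it that vanish on $\p D$. For $z=s\tau$ set
\[
\bb(p,\phi)=\int\rho^{-1}\nabla p\cdot\nabla\phi+z\int_\Gamma\sigma^{-1}[p][\phi].
\]
We use the weight and norms
\[
\vp=\tau x_1+\tfrac M2x_1^2,\qquad\|f\|_{\pm\vp}=\|e^{\pm\vp}f\|_{L^2},\qquad\|p\|_{1,\pm\vp}=\tau\|p\|_{\pm\vp}+\|\nabla p\|_{\pm\vp}.
\]
First $s$ is fixed, then $M$ is taken large, and then $\tau\ge\tau_0(M)$. In particular $\tau\ge M$ and $\tau/2\le\p_1\vp\le2\tau$ on $B'$. Constants in $\lesssim$ may depend on $s$, but not on $M$ or $\tau$.

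Let $D$ be $B$ or $B'$, and let $\Lambda$ be a large fixed constant. For a functional $\ell$ on $\Es_0(D)$, the Lax--Milgram lemma gives a unique $y\in\Es_0(D)$ with
\begin{equation}\label{LM}
\bb(y,\phi)+\Lambda\tau^2\!\int y\phi=\ell(\phi)\ \text{ on }\Es_0(D),\qquad\text{and}\qquad
\|y\|_{1,\pm\vp}\lesssim\sup_{\|\phi\|_{1,\mp\vp}\le1}|\ell(\phi)| .
\end{equation}
The estimate follows by taking $\phi=e^{\pm2\vp}\bar y$.

\subsection{A Carleman estimate}
Subscripts $\sR$ and $\sL$ restrict norms and integrals to the half-spaces $\sR=\{x_1>0\}$ and $\sL=\{x_1<0\}$. We write $\|\cdot\|_\sR$ for the unweighted $L^2$ norm.

\begin{Lemma}\label{free}
If $y\in H^2(\R^3)$ is supported in $B'$, then
\begin{align*}
\|y\|_{1,\vp,\sR}&\lesssim M^{-1/2}\|\Delta y\|_{\vp,\sR}+M^{-1/4}\tau^{1/2}\|\nabla y\|_\sR,\\
\|y\|_{1,\vp,\sL}&\lesssim M^{-1/2}\big(\|\Delta y\|_{\vp,\sL}+\|\Delta y\|_\sR\big)+M^{-1/4}\tau^{1/2}\|\nabla y\|_\sR+\tau\|y\|_\sR .
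\end{align*}
\end{Lemma}

\begin{proof}
Take the Fourier transform in $(x_2,x_3)$, and let $\xi\ge0$ be the modulus of the frequency. Primes denote $\p_1$. The function $w=e^\vp(\hat y'-\xi\hat y)$ satisfies
\[
w'-M(x_1-x_*)w=e^\vp\widehat{\Delta y},\qquad x_*=(\xi-\tau)/M .
\]
Suppose $v$ has compact support and $v'-M(x_1-x_*)v=f_1+f_2$. Integrate from $+\infty$ when $x_1\ge x_*$, and from $-\infty$ otherwise. This gives $|v|\le e^{-Mx_1^2/2}*|f_1+f_2|$, so
\[
\|v\|_{L^2}\lesssim M^{-1/2}\|f_1\|_{L^2}+M^{-1/4}\|f_2\|_{L^1}.
\]
Apply this to $\eta(\tau x_1)w$ and $(1-\eta(\tau x_1))w$, where $\eta$ is smooth, $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. In the slab $0<x_1<1/\tau$ the weight is bounded. The term containing the derivative of the cutoff has $L^1$ norm $\lesssim\tau^{1/2}\|w\|_{L^2(0,1/\tau)}$. Integrating over the frequencies, we find that the $L^2$ norms of $w$ on $\sR$ and on $\sL$ are bounded by the respective right sides of the lemma.

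Next put $\beta=e^\vp\hat y$ and $\mu=\vp'+\xi$, so that $w=\beta'-\mu\beta$ and
\[
\int_a^b|w|^2=\int_a^b\big(|\beta'|^2+(\mu^2+M)|\beta|^2\big)-\mu|\beta|^2\Big|_a^b .
\]
On $(0,\infty)$ the boundary term has a favorable sign, which proves the first estimate. On $(-\infty,0)$ use $(\tau+\xi)|\hat y(0)|^2\le\int_0^\infty(|\hat y'|^2+(\tau+\xi)^2|\hat y|^2)$ to get the second.
\end{proof}

\begin{Lemma}\label{carleman}
Let $p\in\Es(\R^3)$ be supported in $B'$, and suppose that $\bb(p,\phi)=\int f\phi$ for all $\phi\in\Es(\R^3)$, with $f\in L^2$. Then $\|p\|_{1,\vp}\lesssim M^{-1/2}\|f\|_\vp$.
\end{Lemma}

\begin{proof}
We may take $p$ real. Put $X=\tau\|p\|_\vp$ and $F=\|f\|_\vp$. By \eqref{LM} and the trace inequality,
\begin{equation}\label{energy}
\|p\|_{1,\vp}+\tau^{1/2}\|e^\vp[p]\|_{L^2(\Gamma)}\lesssim X+F/\tau .
\end{equation}
So it suffices to prove $X\lesssim M^{-1/2}F$.

\emph{Step 1: reflection in the plane $x_1=0$.} Let $p^*(x)=p(-x_1,x_2,x_3)$. Define $\phi=2p-p^*$ in $\sR$ and $\phi=p^*$ in $\sL$, so that $\phi\in\Es(\R^3)$. The form $\bb$ is invariant under the reflection, and hence
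\[
\bb(p,\phi)=2\bb_\sR(p,p)-\bb_\sR(p,p^*)+\bb_\sR(p^*,p)=2\bb_\sR(p,p).
\]
Since $\vp\ge0$ in $\sR$ and $\vp(x_1)+\vp(-x_1)\ge0$, we have $\|\phi\|_{-\vp}\le3\|p\|_\vp$. Therefore
\begin{equation}\label{reflect}
\tau\,\bb_\sR(p,p)\lesssim FX .
\end{equation}

\emph{Step 2: reflection in an interface.} The function $p$ satisfies $-\dv(\rho^{-1}\nabla p)=f$ off $\Gamma$ and $\rho_\pm^{-1}\p_\nu p_\pm=z\sigma^{-1}[p]$ on $\Gamma$. By regularity for the Neumann problem, it is $H^2$ up to $\Gamma$ on each side. Near $\Gamma_j$ use polar coordinates with $t=\log(|x|/r_j)$, and suppress the angles. Fix $\delta>0$ so that the annuli $|t|\le2\delta$ are disjoint and lie in $B$. Let $v=\chi_jp$, where $\chi_j(t)$ is supported in $|t|<\delta$ and equals $1$ near $t=0$. Then
\[
\p_tv(0^\pm)=\theta_\pm\alpha[v],\qquad\theta_\pm=\frac{\rho_\pm}{\rho_++\rho_-},\qquad\alpha=\frac{(\rho_++\rho_-)r_jz}\sigma\asymp\tau .
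\]
For $t>0$ put
\[
D(t)=v(t)-v(-t),\qquad\mathcal I(t)=\alpha\int_0^te^{-\alpha(t-t')}D(t')\,dt',
\]
and define two functions on the annulus by
\begin{align*}
Y_\sL v(-t)&=v(-t),&Y_\sL v(t)&=v(-t)+2\theta_-\mathcal I(t),\\
Y_\sR v(t)&=v(t),&Y_\sR v(-t)&=v(t)-2\theta_+\mathcal I(t).
\end{align*}
Because $D'(0)=\alpha D(0)=\alpha[v]$, we have
\begin{equation}\label{Ider}
\mathcal I'=\alpha\int_0^te^{-\alpha(t-t')}D'\,dt'+\alpha e^{-\alpha t}[v],\qquad
\mathcal I''=\alpha\int_0^te^{-\alpha(t-t')}D''\,dt' .
\end{equation}
So for $\bullet=\sL,\sR$, the function $Y_\bullet v$ and its $t$ derivative match at $t=0$, and $Y_\bullet v\in H^2$. Moreover $\Delta_0Y_\bullet v=Y_\bullet\Delta_0v$, where $\Delta_0=\p_t^2+\Delta_{S^2}=|x|^2\Delta-\p_t$ and $\Delta_0v$ is computed off $\Gamma_j$. We can recover $v$ from either $Y_\bullet v$, because the odd part of $Y_\bullet v$ is a fixed positive multiple of $\mathcal I$ and
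\begin{equation}\label{invert}
D=\mathcal I+\alpha^{-1}\mathcal I' .
\end{equation}

The formula for $Y_\sR$ uses values only on the same ray and at radii at least as large as that of the point considered. The same is true of the formula for its inverse. In $\sR$ the weight increases along rays. For $Y_\sL$ and its inverse the radii are at most as large, and in $\sL$ the weight decreases along rays. Thus, in the half-space $\bullet$, the weight at the point considered never exceeds the weight at the points used. Also, the kernel $\alpha e^{-\alpha t}$ has integral one.

Let $y_\bullet=\zeta(t)Y_\bullet v$, where $\zeta=1$ for $|t|\le\delta$ and $\zeta$ is supported in $|t|<2\delta$. Young's inequality, with \eqref{energy}, \eqref{Ider} and \eqref{invert}, gives
\begin{equation}\label{weighted}
\|\Delta y_\bullet\|_{\vp,\bullet}\lesssim F+X,\qquad\tau\|v\|_{\vp,\bullet}\lesssim\|y_\bullet\|_{1,\vp,\bullet}.
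\end{equation}
Without the weight, both operators can be estimated on $\sR$, where $e^\vp\ge1$. This gives
\begin{equation}\label{unweighted}
\|\Delta y_\bullet\|_\sR\lesssim F+X,\qquad\|\nabla y_\bullet\|_\sR\lesssim\bb_\sR(p,p)^{1/2}+X/\tau,\qquad\|y_\bullet\|_\sR\lesssim\|p\|_{\vp,\sR}.
\end{equation}
In the middle estimate, the term $\alpha e^{-\alpha t}[v]$ of \eqref{Ider} is controlled by the surface term of $\bb_\sR$. The remaining piece $v=(1-\sum\chi_j)p$ lies in $H^2(\R^3)$, and it satisfies \eqref{weighted} and \eqref{unweighted} with $y_\bullet=v$.

\emph{Step 3: absorption.} Put $\mathcal B=M^{-1/2}(F+X)+M^{-1/4}(FX)^{1/2}+\tau^{-1/2}X$. Apply Lemma \ref{free} to $y_\sR$ and $y_\sL$, use \eqref{reflect}, \eqref{weighted} and \eqref{unweighted}, and sum over the pieces. We get
\[
\tau\|p\|_{\vp,\sR}\lesssim\mathcal B,\qquad\tau\|p\|_{\vp,\sL}\lesssim\mathcal B+\tau\|p\|_{\vp,\sR}.
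\]
Thus $X\lesssim\mathcal B$. For large $M$ and $\tau$ this implies $X\lesssim M^{-1/2}F$.
\end{proof}

\subsection{Solvability}
For a functional on $\Es_0(B)$ or $H_0^1(B)$, let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_{1,\vp}$.

\begin{Lemma}\label{scalar}
For every bounded functional $\ell$ on $\Es_0(B)$ there is $p\in\Es(B)$ with $\bb(p,\cdot)=\ell$ and $\|p\|_{1,-\vp}\lesssim\tau M^{-1/2}\|\ell\|_*$.
\end{Lemma}

\begin{proof}
Let $\phi\in\Es_0(B)$, extended by zero, and let $\mathcal N$ be the supremum of $|\bb(p,\phi)|$ over $p\in\Es(B)$ with $\|p\|_{1,-\vp}\le1$. By the Hahn--Banach theorem it suffices to show $\|\phi\|_{1,\vp}\lesssim\tau M^{-1/2}\mathcal N$. Solve \eqref{LM} on $B'$ with right side $\bb(\phi,\cdot)$. The solution satisfies $\|y\|_{1,\vp}\lesssim\mathcal N$. Take $\eta\in C_c^\infty(B')$ equal to $1$ near $\overline B$. Then $\eta(\phi-y)=\phi-\eta y$ satisfies the hypothesis of Lemma \ref{carleman}. Its source $f$ is $\Lambda\tau^2\eta y$ plus a first order commutator applied to $y$, so $\|f\|_\vp\lesssim\tau\mathcal N$. The claim follows.
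\end{proof}

The same proofs give \eqref{LM} and Lemma \ref{scalar} for the Laplacian, that is, for $\rho=1$ and $\Gamma=\emptyset$.

Given $(p,\psi)\in\Es(B)\times H^1(B)$, define
\begin{equation}\label{udef}
u=-(z-J)^{-1}\big(\rho^{-1}(\nabla p+mgp)+\nabla\psi\big).
\end{equation}
Let $\mathcal S(p,\psi)$ be the pair of functionals
\begin{align*}
\mathcal S_1(\phi)&=z\int_B\big(-u\cdot(\nabla\phi+mg\phi)+\kappa^{-1}p\phi\big)+z\int_\Gamma\sigma^{-1}[p][\phi],&&\phi\in\Es_0(B),\\
\mathcal S_2(\eta)&=\int_B(\nabla\psi+k\rho u)\cdot\nabla\eta,&&\eta\in H_0^1(B).
\end{align*}
If $\mathcal S(p,\psi)=0$, then $(u,p,\psi)$ solves \eqref{system}. Indeed, smooth $\phi$ give $\kappa\,\dd u+p=0$, and discontinuous $\phi$ then give $[p]+\sigma u_\nu=0$.

\begin{Lemma}\label{coupled}
If $s$ is large enough, then $\mathcal S(p,\psi)=(\ell_1,\ell_2)$ always has a solution with
\[
\|p\|_{1,-\vp}+\|\psi\|_{1,-\vp}\lesssim\tau M^{-1/2}(\|\ell_1\|_*+\|\ell_2\|_*).
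\]
\end{Lemma}

\begin{proof}
In these norms, $\mathcal S$ differs by an operator of norm $\lesssim1/\tau$ from
\[
\mathcal S^0_1(\phi)=\bb(p,\phi)+\int_B\nabla\psi\cdot\nabla\phi,\qquad\mathcal S_2^0(\eta)=\int_B\nabla\psi\cdot\nabla\eta .
\]
For large $M$, a Neumann series reduces the lemma to the same statement for $\mathcal S^0$.

By Lemma \ref{scalar} for the Laplacian, choose $\psi$ with $\mathcal S_2^0=\ell_2$ and $\|\psi\|_{1,-\vp}\lesssim\tau M^{-1/2}\|\ell_2\|_*$. We claim that there is $p_0\in\Es(B)$ with
\begin{equation}\label{p0}
\|p_0\|_{1,-\vp}\lesssim\tau M^{-1/2}\|\ell_2\|_*,\qquad\|\mathcal S_1^0(p_0,\psi)\|_*\lesssim\|\ell_2\|_* .
\end{equation}
Given this, one more use of Lemma \ref{scalar} corrects $p_0$ to the required $p$.

Let $\psi_1\in H_0^1(B)$ solve $(-\Delta+\Lambda\tau^2)\psi_1=\ell_2$, and put $\psi_2=\psi-\psi_1$. By \eqref{LM}, $\|\psi_1\|_{1,-\vp}\lesssim\|\ell_2\|_*$ and $\|\Delta\psi_2\|_{-\vp}\lesssim\tau\|\ell_2\|_*$. For each $\Gamma_j$ define
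\[
H_j(x)=\int_0^\infty e^{-t}\psi_2(e^{-\epsilon_jt}x)\,dt,\qquad\epsilon_j=\frac{\Phi'(r_j)}{zr_j},
\]
so that $H_j+\epsilon_jx\cdot\nabla H_j=\psi_2$. If $s$ is large, then $|\vp(x)-\vp(e^{-\epsilon_jt}x)|\le t/4$ on $B$ and $\frac32\epsilon_j\le\frac14$. Minkowski's inequality gives
\[
\|H_j\|_{1,-\vp}\lesssim\|\psi_2\|_{1,-\vp},\qquad\|\Delta H_j\|_{-\vp}\lesssim\|\Delta\psi_2\|_{-\vp}.
\]
With the radial cutoffs $\chi_j$ used above, set
\[
Q=\psi_2+\sum_j\chi_j(H_j-\psi_2),\qquad p_0=\rho(Q-\psi_2).
\]
The first bound in \eqref{p0} holds. Also $Q\in H^2_{\rm loc}(B)$ and $\|\Delta Q\|_{-\vp}\lesssim\tau\|\ell_2\|_*$. On $\Gamma_j$ we have $[p_0]=-[\rho]\epsilon_jr_j\p_\nu Q=\sigma z^{-1}\p_\nu Q$. Hence the surface terms cancel when we integrate by parts:
\[
\bb(p_0,\phi)+\int_B\nabla\psi_2\cdot\nabla\phi=-\int_B\phi\,\Delta Q+\int_B\rho^{-2}p_0\nabla\rho\cdot\nabla\phi .
\]
This functional has norm $\lesssim\tau^{-1}\|\Delta Q\|_{-\vp}+\|p_0\|_{-\vp}\lesssim\|\ell_2\|_*$. So does the contribution of $\psi_1$, which proves \eqref{p0}.
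\end{proof}

\subsection{The transport equation}
Now fix $M$, so that $e^{\vp}$ is comparable to $e^{\tau x_1}$ on $B$. Let $b\in C^\infty(\overline B)$ vanish near $\Gamma$, and take $(p,\psi)=(e^{\tau\omega\cdot x}b,0)$. Then \eqref{udef} gives
\begin{equation}\label{uexp}
-ze^{-\tau\omega\cdot x}u=\tau\rho^{-1}b\,\omega+\Xi+O(1/\tau),\qquad\Xi=\rho^{-1}\big(\nabla b+(mg+s^{-1}J\omega)b\big).
\end{equation}
Write a test function with $\|\phi\|_{1,\vp}\le1$ as $\phi=e^{-\tau\omega\cdot x}\phi_0$. Then $\tau\phi_0$ and $\nabla\phi_0$ are bounded in $L^2$. Using $\omega\cdot\omega=0$ and one integration by parts, we find
\[
\mathcal S_1(\phi)=\tau\int_B\rho^{-1}\phi_0\,\mathcal Tb+\int_B\Xi\cdot\nabla\phi_0+O(1/\tau),\qquad
\mathcal Tb=-2\omega\cdot\nabla b+(\omega\cdot\nabla\log\rho+V)b .
\]
The integral containing $\Xi$ tends to zero uniformly in $\phi$, as one sees by approximating $\Xi$ in $L^2$ by fields in $C_c^\infty(B\setminus\Gamma)$. In the same way \eqref{uexp} gives $\|\mathcal S_2\|_*=O(1/\tau)$. Thus
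\[
\limsup_{\tau\to\infty}\|\mathcal S(e^{\tau\omega\cdot x}b,0)\|_*\le C\|\mathcal Tb\|_{L^2(B)},
\]
with $C$ independent of $b$.

The amplitude $b_0=\sqrt\rho\,\chi(x_3)e^{\mathcal C_\omega V}$ vanishes near $\Gamma$ and satisfies $\mathcal Tb_0=0$. Both $b_0$ and $\omega\cdot\nabla b_0$ are bounded. Its mollifications $b_\epsilon$ therefore satisfy $b_\epsilon\to b_0$ and $\mathcal Tb_\epsilon\to0$ in $L^2(B)$. Let $\epsilon=\epsilon(\tau)\to0$ so slowly that $\|\mathcal S(e^{\tau\omega\cdot x}b_\epsilon,0)\|_*\to0$ and $\|\nabla b_\epsilon\|_{L^2(B)}=o(\tau)$. By Lemma \ref{coupled}, a correction of size $o(\tau)$ in $\|\cdot\|_{1,-\vp}$ gives an exact solution. For this solution, in $L^2(B)$,
\[
e^{-\tau\omega\cdot x}p_\tau\to b_0,\qquad e^{-\tau\omega\cdot x}u_\tau\to-(s\rho)^{-1}b_0\,\omega .
\]
Since $\dv u_\tau=mg\cdot u_\tau-p_\tau/\kappa$, Proposition \ref{cgo} follows. \qed

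\section{Proof of Lemma \ref{complete}}\label{a:complete}

Extend $q$ and $E$ by zero. Write $E(a,b)=Ea\cdot b$ and $|E|^2=\tr E^2$. For the functions \eqref{exp},
\[
(E:\nabla^2\psi_+)(E:\nabla^2\psi_-)=\tfrac1{16}|\xi|^4e^{-ix\cdot\xi}\Big(\big(E(e,e)-E(\vartheta,\vartheta)\big)^2+4E(e,\vartheta)^2\Big).
\]
Let $\Theta(x;e)$ be the average of the last bracket over unit vectors $\vartheta\perp e$. The hypothesis gives
\begin{equation}\label{fourier}
\int e^{-ix\cdot\xi}q(x)\,\Theta(x;\xi/|\xi|)\,dx=0,\qquad\xi\ne0 .
\end{equation}

\subsection*{Computing $\Theta$}
Let $E^\circ$ be the trace-free part of the restriction of $E$ to $e^\perp$. Then $E(e,e)-E(\vartheta,\vartheta)=\frac32E(e,e)-E^\circ(\vartheta,\vartheta)$ and $|E^\circ|^2=|E|^2-2|Ee|^2+\frac12E(e,e)^2$. Hence
\[
\Theta=\tfrac94E(e,e)^2+\tfrac14|E^\circ|^2+2\big(|Ee|^2-E(e,e)^2\big)=\tfrac14|E|^2+\tfrac32|Ee|^2+\tfrac38E(e,e)^2 .
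\]
Put $P=E^2-\frac13|E|^2I$. From $\Delta_y\big(E(y,y)^2\big)=8|Ey|^2$ we get, for $e\in S^2$,
\begin{equation}\label{harm}
|Ee|^2=\tfrac13|E|^2+P(e,e),\qquad E(e,e)^2=\tfrac2{15}|E|^2+\tfrac47P(e,e)+\mathcal Y(e),
\end{equation}
where $\mathcal Y$ is a spherical harmonic of degree four. The expansion of $\Theta$ in spherical harmonics is therefore
\[
\Theta=\tfrac45|E|^2+\Theta_2+\Theta_4,\qquad\Theta_2=\tfrac{12}7P(e,e),\qquad\Theta_4=\tfrac38\mathcal Y .
\]

\subsection*{Computing the norms of $\Theta_2$ and $\Theta_4$}
Let $\|\cdot\|_S$ be the $L^2$ norm for the uniform probability measure on $S^2$. A trace-free symmetric $3\times3$ matrix satisfies $\tr E^4=\frac12|E|^4$, so $|P|^2=\frac16|E|^4$. For a standard Gaussian vector $y\in\R^3$, the second and fourth moments of $E(y,y)$ are $2|E|^2$ and $12|E|^4+48\tr E^4=36|E|^4$. The means of $|y|^4$ and $|y|^8$ are $15$ and $945$. Thus
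\[
\|P(e,e)\|_S^2=\tfrac2{15}|P|^2=\tfrac1{45}|E|^4,\qquad\|E(e,e)^2\|_S^2=\tfrac4{105}|E|^4 .
\]
By orthogonality in \eqref{harm},
\[
\|\mathcal Y\|_S^2=\big(\tfrac4{105}-\tfrac4{225}-\tfrac{16}{2205}\big)|E|^4=\big(\tfrac4{35}\big)^2|E|^4 .
\]
Consequently
\[
\sqrt5\,\|\Theta_2(x;\cdot)\|_S=\tfrac47|E(x)|^2,\qquad3\,\|\Theta_4(x;\cdot)\|_S=\tfrac9{70}|E(x)|^2 .
\]

\subsection*{Conclusion}
A spherical harmonic of degree $l$ is bounded pointwise by $\sqrt{2l+1}$ times its norm $\|\cdot\|_S$. The Fourier transform of $q\Theta_l$ in $x$ is again a spherical harmonic of degree $l$ in $e$. So \eqref{fourier} implies
\[
\tfrac45\big|\widehat{q|E|^2}(\xi)\big|\le\sqrt5\,\big\|\widehat{q\Theta_2}(\xi;\cdot)\big\|_S+3\,\big\|\widehat{q\Theta_4}(\xi;\cdot)\big\|_S .
\]
Take $L^2$ norms in $\xi$ and apply Plancherel's theorem:
\[
\tfrac45\,\big\|q|E|^2\big\|_{L^2}\le\big(\tfrac47+\tfrac9{70}\big)\big\|q|E|^2\big\|_{L^2}=\tfrac7{10}\,\big\|q|E|^2\big\|_{L^2}.
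\]
Hence $q|E|^2=0$ almost everywhere. \qed

\begin{thebibliography}{99}

\bibitem{AHN} A.~D. Agaltsov, T. Hohage and R.~G. Novikov, \emph{Global uniqueness in a passive inverse problem of helioseismology}, Inverse Problems \textbf{36} (2020), 055004.

\bibitem{BHK} S. Bhattacharyya, M.~V. de Hoop and V. Katsnelson, \emph{Recovery of piecewise smooth parameters in an acoustic-gravitational system of equations from exterior Cauchy data}, arXiv:2410.06360.

\bibitem{BHKU} S. Bhattacharyya, M.~V. de Hoop, V. Katsnelson and G. Uhlmann, \emph{Recovery of piecewise smooth density and Lam\'e parameters from high-frequency exterior Cauchy data}, arXiv:2203.08735.

\bibitem{Calderon} A.~P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980, 65--73.

\bibitem{Cordes} H.~O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. \textbf{131} (1956).

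\bibitem{DDDZ} H. Diao, Y. Dong, U. Durdiev and W. Zhou, \emph{Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity}, arXiv:2611.07642.

\bibitem{DKSU} D. Dos Santos Ferreira, C.~E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{Determining a magnetic Schr\"odinger operator from partial Cauchy data}, Comm. Math. Phys. \textbf{271} (2007).

\bibitem{ER} G. Eskin and J. Ralston, \emph{Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy}, Comm. Math. Phys. \textbf{173} (1995).

\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020).

\bibitem{GU} A. Greenleaf and G. Uhlmann, \emph{Local uniqueness for the Dirichlet-to-Neumann map via the two-plane transform}, Duke Math. J. \textbf{108} (2001).

\bibitem{GT} Y. Guo and I. Tice, \emph{Compressible, inviscid Rayleigh--Taylor instability}, Indiana Univ. Math. J. \textbf{60} (2011).

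\bibitem{Helgason} S. Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III, IV}, Springer, 1985.

\bibitem{Isakov} V. Isakov, \emph{On uniqueness in the inverse conductivity problem with local data}, Inverse Probl. Imaging \textbf{1} (2007).

\bibitem{KU} K. Krupchyk and G. Uhlmann, \emph{Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential}, Comm. Math. Phys. \textbf{327} (2014).

\bibitem{LRR} J. Le Rousseau and L. Robbiano, \emph{Carleman estimate for elliptic operators with coefficients with jumps at an interface in arbitrary dimension and application to the null controllability of linear parabolic equations}, Arch. Ration. Mech. Anal. \textbf{195} (2010).

\bibitem{LBO} D. Lynden-Bell and J.~P. Ostriker, \emph{On the stability of differentially rotating bodies}, Mon. Not. R. Astron. Soc. \textbf{136} (1967).

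\bibitem{OAIel} OpenAI, \emph{Global uniqueness for the smooth isotropic elasticity inverse problem}, preprint, September 2026, github.com/openai/math.

\bibitem{OAIan} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026, github.com/openai/math.

\bibitem{Pekeris} C.~L. Pekeris, \emph{Nonradial oscillations of stars}, Astrophys. J. \textbf{88} (1938).

\bibitem{Rachele} L.~V. Rachele, \emph{Uniqueness of the density in an inverse problem for isotropic elastodynamics}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem{Simon} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. \textbf{150} (1999).

\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, \emph{The transmission problem in linear isotropic elasticity}, Pure Appl. Anal. \textbf{3} (2021).

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987).

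\bibitem{Vallee} M. Vall\'ee et al., \emph{Observations and modeling of the elastogravity signals preceding direct seismic waves}, Science \textbf{358} (2017).

\end{thebibliography}

\end{document}
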